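# The orders of the lifts of an arbitrary Weyl group element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be any element of order $d$ in the Weyl group of a reductive group, possibly twisted by a pinned automorphism. We show, without case analysis, that for even $d$ there is a lift of $w$ whose $d$-th power is $\prod\alpha^\vee(-1)$, the product over the positive roots negated by $w^{d/2}$. We deduce the orders of all lifts of $w$ in split groups over every field. We also obtain a lifting criterion for every maximal torus of a finite reductive group. For almost simple split groups of every isogeny type, we list the elements that have no lift of order $d$.

## 1. Introduction

Let $G$ be a split connected reductive group over a field $k$, with a fixed pinning. Write $T$ for its maximal torus, $N$ for the normalizer of $T$, and $W=N/T$. Let $X$ and $Y$ be the character and cocharacter lattices, $\Phi\supset\Phi^+$ the roots and positive roots, and $Q$ the root lattice.

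Let $\Delta$ be a finite group of pinned automorphisms, possibly trivial, and put $\widetilde W=W\rtimes\Delta\subset GL(X)$. A *lift* of $w\in\widetilde W$ is a preimage of $w$ in $N(k)\rtimes\Delta$. Throughout, $d$ denotes the order of $w$.

By Tits [Ti], the least order of a lift is $d$ or $2d$, and it is $d$ in characteristic 2. We assume that $\operatorname{char}k\ne2$.

### Previous results

- Zaremsky [Z] decided between $d$ and $2d$ for **elliptic** $w\in W$, type by type.
- Adams and He [AH] extended this to twisted elliptic elements and treated **regular** elements. They also determined the almost simple groups for which $N\to W$ splits over an algebraically closed field. When it does not split, they write that "it may not be practical to give a formula" for all conjugacy classes.
- Galt and Staroletov [GS1–GS4] treated all classes in the **exceptional** groups, using computer calculations. They work over finite fields and lift $w$ to the normalizer of the torus of type $w$.
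- Arzhantsev, Galt and Staroletov [AGS] described the variety of lifts of each given order over an algebraically closed field. Their theorem takes the least order of a lift as an input.

We remove the restrictions on the element, the group and the field.

### Results

For $w\in\widetilde W$, put
$$\Phi_w=\{\alpha\in\Phi: w^{d/2}\alpha=-\alpha\}$$
if $d$ is even, and $\Phi_w=\emptyset$ if $d$ is odd. Define
$$\nu_w=\sum_{\alpha\in\Phi_w\cap\Phi^+}\alpha^\vee\in Y,\qquad z_w=\nu_w(-1)\in T(k).$$
Let $\mathcal T\subset N(k)\rtimes\Delta$ be the Tits group, recalled in §2.

**Theorem A.** *Every $w\in\widetilde W$ has a lift $g\in\mathcal T$ such that $g^d=z_w$ and such that the centralizer of $g$ in $\mathcal T$ maps onto the centralizer of $w$ in $\widetilde W$.*

Let $S_w=1+w+\dots+w^{d-1}$, acting on $X$, $Y$ and $T$. Define
$$\chi_w:X\to\mathbb Z/2,\qquad \chi_w(\lambda)=\langle\lambda,\nu_w\rangle \bmod 2.$$
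This homomorphism is independent of the choice of $\Phi^+$, and it is $w$-invariant. Put
$$K_e=\{\lambda\in X:S_w\lambda\in eX\},\qquad K_\infty=\{\lambda\in X:S_w\lambda=0\}.$$
The **level** $\ell(w)$ is the least $e\in\{2,4,8,\dots\}$ with $\chi_w(K_e)=0$. If there is no such $e$, then $\ell(w)=\infty$. The level depends only on $w$ and the root datum.

**Theorem B.** *Let $w\in\widetilde W$.*

1. *The $d$-th powers of the lifts of $w$ form the coset $z_w\,S_w(T(k))$.*
2. *The least order of a lift is $d$ if $\ell(w)<\infty$ and $k$ contains a primitive $\ell(w)$-th root of unity. Otherwise it is $2d$.*
3. *We have $\ell(w)<\infty$ if and only if $\chi_w(K_\infty)=0$. In that case $\ell(w)$ divides $\operatorname{lcm}(2,d)$.*
4. *Write the least order as $\varepsilon d$, and let $c\ge0$ be the gcd of the matrix entries of $S_w$ on $Y$. The finite orders of lifts of $w$ are exactly the numbers $d\cdot\operatorname{lcm}(\varepsilon,\operatorname{ord}(\zeta^c))$, where $\zeta$ runs over the roots of unity in $k$.*

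If $G$ is semisimple and $w$ is elliptic, then $S_w=0$, so every lift has $d$-th power $z_w$. Thus $z_w$ is a closed formula for the "spin signature" of [Z].

The centralizer statement in Theorem A lets us treat non-split tori over finite fields.

**Theorem C.** *Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$, with $q$ odd, and let $F$ be the Frobenius map of an $\mathbb F_q$-structure. Let $T$ be any $F$-stable maximal torus, and let $w$ be any element of $W^F=N^F/T^F$. The $d$-th powers of the lifts of $w$ to $N^F$ form the coset $z_w\,S_w(T^F)$. The least order of such a lift is $d$ if*
$$\chi_w(\lambda)=0\quad\text{for all }\lambda\in X\text{ with }S_w\lambda\in(F^*-1)X,$$
*and is $2d$ otherwise. Here $F^*\lambda=\lambda\circ F$.*

In simply laced types, normalize the invariant form by $(\alpha,\alpha)=2$ for all roots.

**Theorem D.** *Let $G$ be semisimple and simply laced, and let $w\in W$.*

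1. *We have $\ell(w)<\infty$ if and only if $d\cdot(\lambda,\lambda)\in2\mathbb Z$ for all $\lambda\in K_\infty$.*
2. *If $[X:Q]$ is odd, then $w$ has a lift of order $d$ over every field.*
3. *In the setting of Theorem C, if $[X:Q]$ is odd and $16\nmid d$, then $w\in W^F$ has a lift of order $d$ in $N^F$.*

The Weyl groups of type $E$ have no elements of order 16 [C1]. So for $E_6$, ${}^2E_6$, adjoint $E_7$ and $E_8$, and for *every* maximal torus, *every* element of $N^F/T^F$ lifts to an element of the same order.

Finally, **Theorem E** in §5 gives $\ell(w)$ explicitly for every almost simple $G$ and every $w\in\widetilde W$. The level is always $2$, $4$ or $\infty$, except in adjoint type $C$, where its finite values are unbounded.

### What is new, and sources of ideas

To my knowledge, the following are new: the formula for arbitrary $w$, the criteria in Theorems B and C, Theorem D(3), and the complete list in Theorem E. That list includes the non-elliptic classes of spin, half-spin and adjoint symplectic groups, the twisted classes, and the dependence on the field. It also recovers the known elliptic and exceptional cases, without a computer.

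The group $E$ in §2 is a matrix model for the mod 2 form of an extension due to Tits [Ti]; see also [DW]. Lemma 2.1 reformulates the cocycle formula of Langlands and Shelstad [LS, §2.1]; see also [Ros]. The idea of sorting root orbits by whether they are stable under $-1$ also comes from [LS]. Principal involutions of Levi subgroups, of which $z_w$ is an example, are the main tool in [AH]. Related surjectivity results for centralizers in braid groups appear in [HN].

The congruence (4.2) below is related to "order doubling" for lattice automorphisms [Le, Bo]. A lattice proof of the elliptic adjoint case of Theorem D(2), over algebraically closed fields of characteristic zero, is given in [Rom, Proposition 5.2].

## 2. Proof of Theorem A

We use the following facts from [Ti]; see also [AH, §2]. The pinning gives lifts $\sigma_\alpha\in N(k)$ of the simple reflections. They satisfy the braid relations, and $\sigma_\alpha^2=\alpha^\vee(-1)$. Also $\delta\sigma_\alpha\delta^{-1}=\sigma_{\delta\alpha}$ for $\delta\in\Delta$. The Tits group $\mathcal T$ is generated by the $\sigma_\alpha$ and $\Delta$.

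Multiplying along reduced words defines $\sigma(v)$ for $v\in W$. Put $\sigma(v\delta)=\sigma(v)\delta$. For $u\in\widetilde W$, $\delta\in\Delta$ and $\alpha$ simple, we then have
$$\sigma(\delta)\sigma(u)=\sigma(\delta u),\qquad
\sigma(s_\alpha)\sigma(u)=\begin{cases}\sigma(s_\alpha u)&\text{if }u^{-1}\alpha>0,\\ \alpha^\vee(-1)\,\sigma(s_\alpha u)&\text{if }u^{-1}\alpha<0.\end{cases}\tag{2.1}$$

### A monomial model

For $\beta\in\Phi$, let $[\beta]$ be the positive root among $\pm\beta$. Take a complex vector space with basis $(v_\alpha)_{\alpha\in\Phi^+}$. Let $\mathcal M$ be the group of monomial matrices whose nonzero entries lie in $\{\pm1,\pm\mathrm i\}$.

Squaring each entry is a homomorphism $\mathrm{sq}:\mathcal M\to\mathcal M$. Its kernel $M$ consists of the diagonal sign matrices. Let $\epsilon_\alpha\in M$ have its only entry $-1$ at $v_\alpha$.

For $u\in\widetilde W$, define $s(u)\in\mathcal M$ by
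$$s(u)v_\alpha=\begin{cases}v_{[u\alpha]}&\text{if }u\alpha>0,\\ \mathrm i\,v_{[u\alpha]}&\text{if }u\alpha<0.\end{cases}$$
The map $u\mapsto\mathrm{sq}(s(u))$ is a homomorphism, since it is the action of $\widetilde W$ on roots under the convention $v_{-\alpha}=-v_\alpha$. Hence
$$E=\{(u,x)\in\widetilde W\times\mathcal M:\ \mathrm{sq}(x)=\mathrm{sq}(s(u))\}$$
is a finite group, an extension of $\widetilde W$ by $M$. Put $\hat u=(u,s(u))$. Each element of $E$ is uniquely of the form $\epsilon\hat u$ with $\epsilon\in M$, and $\hat u\epsilon_\alpha\hat u^{-1}=\epsilon_{[u\alpha]}$.

**Lemma 2.1.** *There is a homomorphism $\varphi:E\to\mathcal T$ with $\varphi(\epsilon_\alpha)=\alpha^\vee(-1)$ and $\varphi(\hat u)=\sigma(u)$.*

*Proof.* The first formula defines a $\widetilde W$-equivariant homomorphism on $M$. Extend it by $\varphi(\epsilon\hat u)=\varphi(\epsilon)\sigma(u)$.

We claim that the elements $\hat u$ satisfy (2.1), with $\epsilon_\alpha$ in place of $\alpha^\vee(-1)$. The first relation holds because $\delta$ preserves $\Phi^+$. For the second, $s(s_\alpha)$ multiplies $v_\alpha$ by $\mathrm i$ and permutes the other basis vectors. So $s(s_\alpha)s(u)$ and $s(s_\alpha u)$ agree on $v_\beta$ if $u\beta\neq\pm\alpha$. If $u\beta=\alpha$, both give $\mathrm i v_\alpha$. If $u\beta=-\alpha$, they give $-v_\alpha$ and $v_\alpha$ respectively. This proves the claim.

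Therefore $\varphi(xy)=\varphi(x)\varphi(y)$ for all $y\in E$ whenever $x$ lies in $M$ or is one of the $\hat\delta$ or $\hat s_\alpha$. These elements generate the finite group $E$. ∎

### Standard lifts

The map $\alpha\mapsto[w\alpha]$ permutes $\Phi^+$. Let $O$ be one of its cycles, of length $r$. There is a sign $\eta_O$ with $w^r\alpha=\eta_O\alpha$ for all $\alpha\in O$.

If $(w,x)\in E$, then $x^r$ acts on the span of $\{v_\alpha:\alpha\in O\}$ by a scalar $\pi_O(x)$. This scalar is the product of the entries of $x$ along $O$, and $\pi_O(x)^2=\eta_O$. Call $(w,x)$ **standard** if $\pi_O(x)\in\{1,\mathrm i\}$ for every $O$.

*Step 1: standard elements exist and are conjugate under $M$.* Multiplication by $\epsilon_\alpha$, for $\alpha\in O$, changes the sign of $\pi_O$ and of no other cycle product. This gives existence.

Suppose $(w,x)$ and $(w,\epsilon x)$ are both standard. Then $\epsilon$ has an even number of entries $-1$ on each cycle, so it is a product of elements $\epsilon_\alpha\epsilon_{[w\alpha]}$. Hence $\epsilon=\epsilon'x\epsilon'^{-1}x^{-1}$ for some $\epsilon'\in M$, that is, $\epsilon x=\epsilon'x\epsilon'^{-1}$.

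*Step 2: the $d$-th power.* Fix a standard element $\xi=(w,x)$. On the block of $O$, the matrix $x^d$ is the scalar $\pi_O(x)^{d/r}$.

- If $\eta_O=1$, this scalar is $1$, and no power of $w$ negates a root of $O$.
- If $\eta_O=-1$, then $2r\mid d$ and the scalar is $(-1)^{d/2r}$. Also $w^{d/2}\alpha=(-1)^{d/2r}\alpha$ for $\alpha\in O$.

Thus $\xi^d=\prod_{\alpha\in\Phi_w\cap\Phi^+}\epsilon_\alpha$. So $g=\varphi(\xi)$ is a lift of $w$ with $g^d=z_w$.

*Step 3: the centralizer.* Let $u\in\widetilde W$ commute with $w$. Conjugation by a monomial matrix permutes the cycle products, so $\hat u\xi\hat u^{-1}$ is again a standard element over $w$. By Step 1, some $\epsilon\hat u$ commutes with $\xi$. Then $\varphi(\epsilon\hat u)$ is a lift of $u$ that commutes with $g$. This proves Theorem A. ∎

## 3. Proofs of Theorems B and C

We write $S=S_w$ and $\chi=\chi_w$ when $w$ is clear.

**Lemma 3.1.** *If $m$ is the odd part of $d$, then $\ell(w)=\ell(w^m)$.*

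*Proof.* Put $u=w^m$ and $R=1+w+\dots+w^{m-1}$. Then $\chi_u=\chi_w$ and $S_w=RS_u=S_uR$. Hence $K_e(u)\subset K_e(w)$ and $RK_e(w)\subset K_e(u)$. Since $\chi(R\lambda)=m\chi(\lambda)=\chi(\lambda)$, the map $\chi$ vanishes on $K_e(u)$ if and only if it vanishes on $K_e(w)$. ∎

### Proof of Theorem B

Let $g$ be as in Theorem A. The lifts of $w$ are the elements $tg$ with $t\in T(k)$, and $(tg)^d=S(t)z_w$. This proves (1). The order of $tg$ is $d$ times the order of $S(t)z_w$. Put $H=S(T(k))$. Since $z_w^2=1$, the least order is $d$ if $z_w\in H$, and $2d$ otherwise.

By the Smith normal form, there are bases $(x_j)$ and $(y_j)$ of $Y$ with $Sx_j=c_jy_j$, where $c_j\ge0$ and $c=c_1\mid c_2\mid\cdots$. Let $J$ be the set of $j$ for which the coefficient of $y_j$ in $\nu_w$ is odd. Then
$$H=\Big\{\prod_j y_j(t_j^{c_j}):t_j\in k^\times\Big\},\qquad z_w=\prod_{j\in J}y_j(-1).\tag{3.1}$$

For $\lambda\in X$, put $\lambda_j=\langle\lambda,y_j\rangle$. Then $\langle S\lambda,x_j\rangle=c_j\lambda_j$ and $\chi(\lambda)\equiv\sum_{j\in J}\lambda_j$. So, for $e$ a power of 2,
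$$\chi(K_e)=0\iff e\nmid c_j\text{ for all }j\in J,$$
$$\chi(K_\infty)=0\iff c_j\ne0\text{ for all }j\in J.$$
This proves the first assertion of (3). It also shows that a finite level is the maximum of $2$ and the numbers $2^{v_2(c_j)+1}$ for $j\in J$, where $v_2$ is the 2-adic valuation.

By (3.1), $z_w\in H$ if and only if $-1$ is a $c_j$-th power in $k^\times$ for each $j\in J$. For a given $j$, this holds exactly when $c_j\neq0$ and $k$ contains a primitive $2^{v_2(c_j)+1}$-th root of unity. This proves (2).

For the bound in (3), note that $\ell(w)=2$ when $d$ is odd. By Lemma 3.1, we may therefore assume that $d\geq 2$ is a power of 2. Suppose $\chi(K_\infty)=0$ and $S\lambda=d\mu$. Then $w\mu=\mu$, so $\lambda-\mu\in K_\infty$. Also $\langle\mu,\alpha^\vee\rangle=0$ for every $\alpha\in\Phi_w$, so $\chi(\mu)=0$. Hence $\chi(\lambda)=0$, and $\ell(w)\le d$.

For (4), recall that finite subgroups of $k^\times$ are cyclic and that $c$ divides every $c_j$. By (3.1), the finite orders of elements of $H$ are therefore the numbers $\operatorname{ord}(\zeta^c)$. If $z_w\in H$, then $z_wH=H$. Otherwise the product $\langle z_w\rangle H$ is direct, and $z_wh$ has order $\operatorname{lcm}(2,\operatorname{ord}h)$. ∎

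### Proof of Theorem C

Choose a pinning containing $T$; it need not be $F$-stable. Let $F_0$ be the corresponding split Frobenius map. It acts on $T$ by $t\mapsto t^q$ and fixes each $\sigma_\alpha$.

On $T$ we have $F(t)=\phi(t)^q$, where $\phi$ is an automorphism of finite order of the root datum. So $\phi\in W\delta$ for a pinned automorphism $\delta$ of finite order. Take $\Delta=\langle\delta\rangle$.

Since $w\in W^F$, it commutes with $\phi$. Theorem A gives commuting lifts $g,h\in\mathcal T$ of $w$ and $\phi$, with $g^d=z_w$. The isogeny $\operatorname{Int}(h)\circ F_0$ fixes $g$ and agrees with $F$ on $T$. By the uniqueness part of the isogeny theorem [Sp, §9.6], the two isogenies differ by conjugation by some $t\in T$. Thus $F(g)=tgt^{-1}$.

By Lang's theorem, $t=F(t_1)^{-1}t_1$ for some $t_1\in T$. Then $t_1gt_1^{-1}$ is an $F$-fixed lift of $w$ with $d$-th power $z_w$. As before, the $d$-th powers of all $F$-fixed lifts form the coset $z_wS(T^F)$.

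Restriction identifies $X/(F^*-1)X$ with the character group of $T^F$ [C2, §3.2]. So $\lambda\in X$ is trivial on $S(T^F)$ exactly when $S\lambda\in(F^*-1)X$. Since $\lambda(z_w)=(-1)^{\chi(\lambda)}$, the criterion follows by duality. ∎

**Remark 3.2.** Suppose $\phi=w^{\pm1}$, so that $T$ is the torus of type $w$ in a split group. Each of the equations $S\lambda=(F^*-1)\mu$ and $S\lambda=(q-1)\mu$ forces $w\mu=\mu$, so they are equivalent. The criterion is then the same as for the split torus: a lift of order $d$ exists if and only if $\ell(w)$ is finite and divides $q-1$.

## 4. Simply laced groups

Let $G$ be semisimple and simply laced. Identify roots with coroots using the invariant form.

**Lemma 4.1.** *Suppose that $d$ is even and $\theta=w^{d/2}$ lies in $W$. Then, for all $\lambda\in X$,*
$$\chi_w(\lambda)\equiv(\lambda,\lambda-\theta\lambda)\pmod 2.\tag{4.1}$$

*Proof.* The pointwise stabilizer in $W$ of a subspace is generated by the reflections it contains. Applied to the fixed space of $\theta$, this shows that $\theta$ lies in the Weyl group of $\Phi_w$. Hence
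$$\gamma:=\lambda-\theta\lambda=\sum_j n_j\beta_j\qquad(n_j\in\mathbb Z),$$
where the $\beta_j$ are the simple roots of $\Phi_w\cap\Phi^+$.

For every vector $v$ negated by $\theta$, we have $(\gamma,v)=2(\lambda,v)$. Since $(\beta_j,\nu_w)=2$, it follows that
$$(\lambda,\nu_w)=\sum_j n_j,\qquad(\lambda,\gamma)=\tfrac12(\gamma,\gamma).$$

A Dynkin diagram is a forest, so the $\beta_j$ can be divided into two sets of mutually orthogonal roots. Write $\gamma=\gamma'+\gamma''$ accordingly. Then
$$\tfrac12(\gamma,\gamma)=\sum_j n_j^2+(\gamma',\gamma'').$$
The last term equals $2(\lambda,\gamma')-(\gamma',\gamma')$, which is even. Hence $(\lambda,\gamma)\equiv\sum n_j=(\lambda,\nu_w)\pmod 2$. ∎

Now assume one of the following:

- (i) $w\in W$ and $\lambda\in X$;
- (ii) $d$ is even, $w^{d/2}\in W$ and $\lambda\in Q$.

The numbers $t_j=(\lambda,\lambda-w^j\lambda)$ are then integers, with $t_0=0$ and $t_j=t_{d-j}$. Their sum over $0\le j<d$ is even if $d$ is odd, and has the parity of $t_{d/2}$ if $d$ is even. By (4.1),
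$$\chi_w(\lambda)\equiv d\cdot(\lambda,\lambda)-(\lambda,S\lambda)\pmod2.\tag{4.2}$$

### Proof of Theorem D

Part (1) follows from (4.2) and Theorem B(3).

For (2), suppose $S\lambda=2\mu$. Multiplying by the odd number $[X:Q]$, we may assume that $\lambda,\mu\in Q$. Both terms on the right of (4.2) are then even, so $\ell(w)=2$. By (ii), the same argument applies to $w\in\widetilde W$ whenever $d$ is even and $w^{d/2}\in W$.

For (3), suppose $S\lambda=(F^*-1)\mu$. Again we may assume that $\lambda,\mu\in Q$. The map $F^*-1$ is injective and commutes with $w$, so $w\mu=\mu$. Therefore
$$(S\lambda,\mu)=d\cdot(\lambda,\mu),\qquad (S\lambda,S\lambda)=d\cdot(\lambda,S\lambda).$$
The map $F^*$ is $q$ times an isometry. Taking norms in $S\lambda+\mu=F^*\mu$ gives
$$d\cdot\big[(\lambda,S\lambda)+2(\lambda,\mu)\big]=(q^2-1)(\mu,\mu).$$
The right side is divisible by 16. Since $16\nmid d$, the integer $(\lambda,S\lambda)$ is even. So $\chi(\lambda)=0$ by (4.2), and Theorem C applies. ∎

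## 5. The almost simple groups

Elements of odd order have level 2. By Lemma 3.1, it suffices to treat elements whose order $d\geq2$ is a power of 2. Group names below refer to algebraic groups; for example, $PSp_{2n}$ is the adjoint group of type $C_n$.

In type $A_{n-1}$, we have $w=\pi$ or, in the twisted case with $n\ge3$, $w=-\pi$. Here $\pi$ is a permutation of $n$ letters.

In types $B_n$, $C_n$ and $D_n$, the element $w$ is a signed permutation of $n$ coordinates. This includes the twisted case. In type $D_4$ it holds after a suitable choice of coordinates, because the image of $w$ in the group of diagram automorphisms has order at most 2.

To apply the table to an element of arbitrary order, replace each cycle of length $2^jr$, with $r$ odd, by $r$ cycles of length $2^j$ and the same sign. This is the effect of Lemma 3.1.

A positive cycle $C$ has order $|C|$, and a negative cycle has order $2|C|$. Call a cycle **top** if its order is $d$. Call a permutation or signed permutation **special** if all its cycles are positive and top, and their number is odd. Fixed points count as cycles. Put

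- $a$ = the total length of the top negative cycles;
- $p$ = the number of top positive cycles;
- $f$ = the number of positive cycles of length 1;
- $b$ = the least length of a positive cycle, if there is one.

Finally, put
$$\kappa=\frac{a(a+1)}2+\frac{pd}2\ \text{ in type }B,\qquad \kappa=\frac{a(a-1)}2+\frac{pd}2\ \text{ in type }D.$$

**Theorem E.** *Let $G$ be almost simple, and let $w\in\widetilde W$ have order $d\ge2$, a power of 2. Then $\ell(w)=2$, except as given in the following table.*

| $G$ | Condition on $w$ | $\ell(w)$ |
|---|---|---|
| $SL_n/\mu_m$, $m$ odd | $w=\pi$, with $\pi$ special | $\infty$ |
| | $w=-\pi$, $d=2$, and $\pi$ has a positive even number of fixed points | $\infty$ |
| | $w=-\pi$, $d\ge4$, with $\pi$ special | $4$ |
| $Sp_{2n}$ | $a>0$ | $\infty$ |
| $PSp_{2n}$ | $a>0$, and some negative cycle is not top | $\infty$ |
| | $a>0$, all negative cycles are top, and some positive cycle is not top | $2d/\max(b,2)$ |
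| $Spin_{2n+1}$, $Spin_{2n}$ | $\kappa$ odd, $f=0$ | $\infty$ |
| | $\kappa$ odd, $f>0$, $d=4$ | $4$ |
| | $w$ special, $d\ge4$ | $4$ |
| half-spin of type $D_n$ with $n\equiv2 \bmod 4$; simply connected $E_7$ | $d=2$, and $w\lambda=-\lambda$ for some $\lambda\in X\setminus Q$ | $\infty$ |
| $F_4$ | class $A_3+\tilde A_1$ or $B_2+A_1$ | $\infty$ |
| | class $A_3$ or $B_2$ | $4$ |

The class names are those of [C1]. By Theorem B, the rows with $\ell(w)=\infty$ describe exactly the elements with no lift of order $d$ over an algebraically closed field.

In the proof, $\lambda_C$ is the sum of the coordinates of $\lambda$ on a cycle $C$, and $|\lambda|$ is the sum of all its coordinates. We write $\mathbf e_i$ for the coordinate vectors and $\mathbf 1=(1,\dots,1)$. Formulas for $\chi$ are read modulo 2.

### 5.1. Type $A$

For $G=SL_n/\mu_m$ we have
$$X=\{\lambda\in\mathbb Z^n: m\text{ divides }|\lambda|\}/\mathbb Z\mathbf 1 .$$
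If $\lambda\in K_e$, then all coordinates of $S\lambda$ are congruent modulo $e$.

**Case 1: $w=\pi$, or $w=-\pi$ with $d\geq 4$.** Here $w^{d/2}=\pi^{d/2}$, so $\chi(\lambda)=\sum_{C\text{ top}}\lambda_C$. Modulo 2, the coordinates of $S\lambda$ on $C$ equal $(d/|C|)\lambda_C$.

Let $\lambda\in K_2$. If some cycle is not top, then all coordinates of $S\lambda$ are even, and so $\chi(\lambda)=0$. If all cycles are top, then the $\lambda_C$ have the same parity and $\chi(\lambda)=|\lambda|$. This vanishes if $m$ or the number of cycles is even.

It remains to consider $m$ odd and $\pi$ special. Let $\lambda$ have one entry $m$ in each cycle and zeros elsewhere, so that $\chi(\lambda)=1$.

If $w=\pi$, then $S\lambda=m\mathbf 1=0$ in $X$, and $\ell(w)=\infty$.

If $w=-\pi$, then $S\lambda+m\mathbf 1$ has entries in $\{0,2m\}$. So $\lambda\in K_2$ and $\ell(w)>2$. For any $\lambda'\in K_4$, the coordinates of $S\lambda'$ on a cycle $C$ are alternately $x$ and $-x$, with $x\equiv\lambda'_C\pmod 2$. Since $x\equiv-x\pmod4$, each $\lambda'_C$ is even. So $\ell(w)=4$.

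**Case 2: $w=-\pi$ and $d=2$.** Let $I$ be the set of fixed points of $\pi$. Then $\Phi_w$ consists of the roots supported on $I$, so
$$\chi(\lambda)=(|I|-1)\sum_{i\in I}\lambda_i.$$
This vanishes unless $|I|$ is positive and even, which we now assume.

If $m$ is odd, take $\lambda=m\mathbf e_i$ with $i\in I$. Then $\lambda\in K_\infty$ and $\chi(\lambda)=1$, so $\ell(w)=\infty$.

If $m$ is even and $\lambda\in K_2$, then $S\lambda=\lambda-\pi\lambda$ has a zero coordinate, so all its coordinates are even. Thus $\lambda_C$ is even on each 2-cycle, and $\chi(\lambda)=|\lambda|=0$. So $\ell(w)=2$.

### 5.2. Signed permutations

In §§5.2–5.4 we exclude the half-spin groups. After conjugating by sign changes, we may assume that $w$ permutes the coordinates in each positive cycle without signs. For $i\in C$ we then have
$$(S\lambda)_i=\begin{cases}(d/|C|)\,\lambda_C&\text{if }C\text{ is positive},\\0&\text{if }C\text{ is negative}.\end{cases}\tag{5.1}$$
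In particular, if $X\subset\mathbb Z^n$ and $\lambda\in K_2$, then $\lambda_C$ is even for every top positive cycle.

The system $\Phi_w$ has two parts. The first consists of all roots supported on the $a$ coordinates of the top negative cycles. The second consists of the $pd/2$ pairs $\pm(\mathbf e_i-\mathbf e_j)$, where $w^{d/2}$ interchanges $i$ and $j$. The first part contributes to $\nu_w$ the vector
$$(2a,\dots,4,2),\qquad(2a-1,\dots,3,1),\qquad(2a-2,\dots,2,0)\tag{5.2}$$
in types $B$, $C$, $D$ respectively.

### 5.3. Type $C$

Here $X\subset\mathbb Z^n$, and (5.2) gives $\chi(\lambda)=\sum_{C\text{ top}}\lambda_C$. If $a=0$, then $\ell(w)=2$ by (5.1). Suppose $a>0$, and let $i_0$ lie in a top negative cycle.

For $Sp_{2n}$, we have $\mathbf e_{i_0}\in K_\infty$ and $\chi(\mathbf e_{i_0})=1$. So $\ell(w)=\infty$.

For $PSp_{2n}$, the lattice $X$ consists of the integral $\lambda$ with $|\lambda|$ even. Hence also
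$$\chi(\lambda)=\sum_{C\text{ not top}}\lambda_C.$$
If all cycles are top, then $\chi=0$. If $j$ lies in a negative cycle that is not top, then $\mathbf e_{i_0}+\mathbf e_j\in K_\infty$ shows that $\ell(w)=\infty$.

In the remaining case, put $e=2d/\max(b,2)$, and suppose $S\lambda=e\mu$ with $\mu\in X$.

- If $b\ge2$, then $\lambda_C=2(|C|/b)\mu_i$ for $i\in C$, so $\lambda_C$ is even for every positive cycle.
- If $b=1$, then $\sum_{C\text{ positive}}\lambda_C=|\mu|$ is even, and so are the terms from top cycles.

In both cases $\chi(\lambda)=0$, so $\ell(w)\le e$.

Now take $\lambda=\mathbf e_{i_0}+\mathbf e_j$, with $j$ in a positive cycle $C$ of length $b$. Then $\chi(\lambda)=1$, and
$$S\lambda=(d/b)\sum_{i\in C}\mathbf e_i\in(e/2)X.$$
Hence $\ell(w)=e$.

### 5.4. Orthogonal and spin groups

Put $h(\lambda)=0$ for $\lambda\in\mathbb Z^n$, and $h(\lambda)=1$ for half-integral $\lambda$, meaning $\lambda\in(\frac12+\mathbb Z)^n$. Modulo 2, we have $2\lambda_i\equiv h(\lambda)$ and $\lambda_i-\lambda_j\equiv\lambda_i+\lambda_j+h(\lambda)$. So (5.2) gives
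$$\chi(\lambda)=\kappa\,h(\lambda)+\sum_{C\text{ top positive}}\lambda_C.\tag{5.3}$$
If $X\subset\mathbb Z^n$, then $\ell(w)=2$ by (5.1). This covers the special orthogonal and adjoint groups.

For the spin groups, $X=\mathbb Z^n\cup(\frac12+\mathbb Z)^n$. The lattice $K_\infty$ is defined by $\lambda_C=0$ for all positive cycles, and on it $\chi=\kappa h$. It contains a half-integral vector if and only if $f=0$. So $\ell(w)=\infty$ exactly when $\kappa$ is odd and $f=0$.

Suppose now that the level is finite. It divides $d$, so we may assume that $d\ge4$.

*Suppose $\kappa$ is odd.* Then $f>0$. Since $d/2$ divides $a$, the number $\kappa$ is even when $d\ge8$. So $d=4$. Choose a half-integral $\lambda$ with $\lambda_C=\frac12$ on positive cycles of length 1, and $\lambda_C=0$ on the other positive cycles. Then $S\lambda\in2\mathbb Z^n$ and $\chi(\lambda)=1$. So $\ell(w)=4$.

*Suppose $\kappa$ is even.* If $S\lambda=e\mu$, then $\lambda_C=e\mu_i$ for $i$ in a top positive cycle $C$. Hence $\chi(K_4)=0$.

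If $S\lambda=2\mu$ and $\chi(\lambda)=1$, then $\mu$ is half-integral and $p$ is odd. By (5.1), there are no negative cycles, and each $\lambda_C$ is an odd multiple of $|C|/d$. But $\lambda_C\in\mathbb Z$ when $|C|\ge2$, and $\lambda_C\in\frac12\mathbb Z$ when $|C|=1$. As $d\ge4$, every cycle must be top. So $w$ is special.

Conversely, let $w$ be special, and let $\lambda$ have one entry 1 in each cycle and zeros elsewhere. Then $S\lambda=\mathbf 1\in2X$ and $\chi(\lambda)=1$. So $\ell(w)=4$.

### 5.5. Half-spin groups and simply connected $E_7$

The half-spin groups of type $D_4$ are isomorphic to $SO_8$, which was treated above. In the other cases $\widetilde W=W$ and $[X:Q]=2$, so $2(X,X)\subset\mathbb Z$. If $S\lambda=2\mu$, then (4.2) reads
$$\chi(\lambda)\equiv d\cdot(\lambda,\lambda)-2(\lambda,\mu).\tag{5.4}$$

In type $D_n$ with $4\mid n$, the lattice $X$ is integral, so $\ell(w)=2$.

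In type $D_n$ with $n\equiv2\pmod 4$, and in type $E_7$, the integer $2(\lambda,\lambda)$ is odd exactly when $\lambda\notin Q$. For $d=2$, the table entry follows from Theorems D(1) and B(3).

Let $4\mid d$. Since $w\mu=\mu$, the integer $2(\mu,\mu)=(S\lambda,\mu)=d\cdot(\lambda,\mu)$ is even. So $\mu\in Q$, and both terms in (5.4) are even. Hence $\ell(w)=2$.

### 5.6. Types $G_2$, $E_6$, $E_8$ and adjoint $E_7$

Theorem D(2) covers $w\in W$ in the $E$ types. Its proof also covers twisted elements of $E_6$ with $d\ge4$, since then $w^{d/2}\in W$. As $W(G_2)$ has no elements of order 4, only involutions in types $E_6$ and $G_2$ remain.

In these two types, the half-sum $\rho^\vee$ of the positive coroots lies in $Y$. The vector $\rho^\vee-w\rho^\vee$ is the sum of the $\alpha^\vee$ with $\alpha>0$ and $w\alpha<0$. The map $\alpha\mapsto-w\alpha$ is an involution of this set of roots, and its fixed points form $\Phi_w\cap\Phi^+$. Each remaining pair contributes $\alpha^\vee-w\alpha^\vee$. Hence $\nu_w=y-wy$ for some $y\in Y$.

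For $\lambda\in K_\infty$, it follows that $\langle\lambda,\nu_w\rangle=2\langle\lambda,y\rangle$. So $\ell(w)=2$ by Theorem B(3).

### 5.7. Type $F_4$

The group $G$ contains a split subgroup $Spin_9\supset T$, whose Weyl group has index 3 in $W$. By Sylow's theorem, we may assume that $w\in W(B_4)$. The lifts of $w$ in the two groups are the same. Applying Theorem B(2) to the 2-power cyclotomic fields shows that the two levels agree.

We now use §5.4, writing a bar over the length of each negative cycle.

- If $d=2$ and $f=0$, then $(a,p)$ is $(4,0)$, $(2,1)$ or $(0,2)$, and $\kappa$ is even. So all involutions have level 2.
- If $d=8$, then $w$ has type $[\bar4]$ and level 2.
- If $d=4$, then $\kappa$ is odd exactly when $a=2$. So the level is $\infty$ for $[\bar2,\bar1,\bar1]$ and $[\bar2,2]$. It is 4 for $[\bar2,1,1]$, $[\bar2,\bar1,1]$ and the special type $[4]$. Otherwise it is 2.

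In $W(F_4)$, these five types belong respectively to the classes $A_3+\tilde A_1$, $B_2+A_1$, $B_2$, $A_3$ and $A_3$. This completes the proof of Theorem E. ∎

By Remark 3.2, two classes of $W(F_4)$ have no lift of order $d$ in the normalizer of their own torus in $F_4(q)$ for any odd $q$. Two further classes have none exactly when $q\equiv3\pmod4$. This agrees with the computer-assisted result [GS3, Theorem 1.2].
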